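\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{Rk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\del}{\partial}
\newcommand{\db}{\bar{\partial}}
\newcommand{\om}{\omega}
\newcommand{\w}{\wedge}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
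\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Boundedness and unboundedness of the dilaton functional]{Boundedness and unboundedness of the dilaton functional, and positive solutions of the heterotic Bianchi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garcia-Fernandez, Rubio, Shahbazi and Tipler expected the dilaton functional to be bounded above on every Aeppli class which contains a solution of the Calabi system. This paper shows that, in every dimension and for every structure group, the bound holds if and only if the pairing on the Lie algebra is negative definite. In particular, it always fails for the Hull--Strominger system, whose solutions are shown to be saddles. The paper also answers a question of Garcia-Fernandez, Gonz\'alez Molina and Streets on the heterotic Bianchi identity. Unless the pairing is negative definite, the Bott--Chern condition is the only obstruction to a solution by a Hermitian metric. In the negative definite case there are further obstructions, which are characterised by currents.
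\end{abstract}
\maketitle

\section{Introduction}

Let \(X\) be a compact, connected complex manifold of dimension \(n \ge 2\), let \(G\) be a complex reductive group with maximal compact subgroup \(K\), and let \(P \to X\) be a holomorphic principal \(G\)-bundle. Fix a non-degenerate invariant symmetric bilinear form \(\la\cdot,\cdot\ra\) on the Lie algebra \(\fk\) of \(K\), called the \emph{pairing}. It may have any signature; when \(\fk = 0\), it is regarded as negative definite. Each reduction \(h\) of \(P\) to \(K\) has a Chern connection, with curvature \(F_h\). The \emph{heterotic Bianchi identity} for \(h\) and a real \((1,1)\)-form \(\tau\) is:
\begin{equation}\label{BI}
dd^c\tau + \la F_h \w F_h\ra = 0,
\end{equation}
where \(dd^c = 2i\del\db\). It has solutions precisely when the class \(p_1(P)\) of \(\la F_h \w F_h\ra\) vanishes in the Bott--Chern group \(H^{2,2}_{BC}(X,\R)\), and this is assumed throughout. A solution \((\tau,h)\) is \emph{positive} if \(\tau\) is positive definite. Using Bott--Chern secondary classes, Garcia-Fernandez, Rubio, Shahbazi and Tipler \cite{GRST} sorted the solutions of \eqref{BI} into \emph{Aeppli classes}, which play the r\^ole of K\"ahler classes (see Definition \ref{Aeppli}). Write \(\sigma_+\) for the set of positive solutions in an Aeppli class \(\sigma\), and call \(\sigma\) positive if \(\sigma_+ \ne \emptyset\).

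Now fix a volume form \(\mu\) on \(X\). For a Hermitian form \(\om\), define \(f_\om\) by \(\om^n/n! = e^{2f_\om}\mu\). The \emph{dilaton functional} \(\M : \sigma_+ \to (0,\infty)\) of \cite{GRST} is:
\[
\M(\om,h) = \int_X e^{-f_\om}\frac{\om^n}{n!} = \int_X \left(\frac{\om^n}{n!\,\mu}\right)^{1/2}\mu.
\]
Its critical points are the elements of \(\sigma_+\) which solve the \emph{Calabi system}:
\begin{equation}\label{Calabi}
F_h \w \om^{n-1} = 0, \qquad d\left(e^{-f_\om}\om^{n-1}\right) = 0.
\end{equation}
The main example arises when \(X\) is a threefold, \(\mu\) comes from a holomorphic volume form, \(P\) is the bundle of split frames of \(TX \oplus V\) for a holomorphic vector bundle \(V\), and the pairing is \(-\alpha\tr_{TX} + \alpha\tr_V\) with \(\alpha > 0\). Then \eqref{BI} and \eqref{Calabi} form the Hull--Strominger system, in the version where the connection on \(TX\) is Hermitian Yang--Mills. This pairing is indefinite. (The sign in \eqref{BI} follows \cite{GGS}; the form \(c\) of \cite{GRST} is \(-\la\cdot,\cdot\ra\).)

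When \(X\) is a surface and \(G\) is trivial, \cite[Thm.\ 4.13]{GRST} shows that \(\M\) is bounded above on any Aeppli class containing a solution of \eqref{Calabi}. The authors state the expectation that their theorem holds for arbitrary \(X\) and \(G\) \cite[\S1.1]{GRST}, and they propose the boundedness of \(\M\) as the basis of a stability condition for the Hull--Strominger system; see also the survey \cite{Pic}. The main result of this paper settles the boundedness problem.

\begin{Thm}\label{main}
Let \(\sigma\) be a positive Aeppli class.
\begin{enumerate}
\item For every pairing, \(\inf_{\sigma_+}\M = 0\).
\item If the pairing is not negative definite, then \(\sup_{\sigma_+}\M = \infty\).
\item If the pairing is negative definite, and there are a reduction \(h_0\) and a balanced metric \(\om_b\) with \(F_{h_0}\w\om_b^{n-1} = 0\), then \(\sup_{\sigma_+}\M < \infty\).
\end{enumerate}
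In particular, if \(\sigma\) contains a solution of the Calabi system, then \(\M\) is bounded above on \(\sigma_+\) if and only if the pairing is negative definite.
\end{Thm}

Thus, for the Hull--Strominger system, \(\M\) is unbounded above on every positive Aeppli class, including the class of the standard embedding on a K\"ahler Calabi--Yau threefold. Its boundedness therefore cannot detect the existence of solutions. By contrast, the expected bound holds in all dimensions for negative definite pairings, which are those singled out by the analysis of pluriclosed flow in \cite{GGS}. Part (2) is deduced from the following approximation theorem.

\begin{Thm}\label{dense}
Let \((\tau,h)\) solve \eqref{BI} and let \(\eta\) be a real \((1,1)\)-form. Suppose that one of the following holds:
\begin{enumerate}
\item \(\eta \ge \tau\) and the pairing takes a positive value \(\la\xi,\xi\ra\);
\item \(\eta \le \tau\) and the pairing takes a negative value \(\la\xi,\xi\ra\);
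\item the pairing is indefinite.
\end{enumerate}
Then \((\eta,h)\) is a \(C^0\)-limit of solutions of \eqref{BI} which lie in the Aeppli class of \((\tau,h)\).
\end{Thm}

These results have two further consequences. The first concerns the existence of positive solutions of \eqref{BI}, which are needed as initial data for the flow of \cite{GGS}. Garcia-Fernandez, Gonz\'alez Molina and Streets ask in \cite[Question 8.7]{GGS} whether a positive solution exists whenever \(p_1(P) = 0\) in Bott--Chern cohomology.

\begin{Thm}\label{positive}\leavevmode
\begin{enumerate}
\item If the pairing is not negative definite, then every Aeppli class is positive. In particular, \eqref{BI} has a positive solution.
\item If the pairing is negative definite, then \eqref{BI} has no positive solution if and only if there is a real current \(\Sigma\) of bidimension \((2,2)\) such that \(dd^c\Sigma\) is positive and non-zero, and \(\Sigma(\la F_h \w F_h\ra) \ge 0\) for every reduction \(h\). This occurs, for every \(G\), when \(P\) is the trivial bundle over the Iwasawa manifold.
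\end{enumerate}
\end{Thm}

The second concerns the critical points of \(\M\). The approach to uniqueness in \cite{GRST} is to join two solutions by a path, governed by \cite[eqn.\ (4.13)]{GRST}, along which \(\M\) is concave. The next result shows that the Dirichlet problem for such paths is not solvable in general, even for endpoints which are arbitrarily close (Corollary \ref{nopath}).

\begin{Thm}\label{saddle}
Suppose that the pairing is not negative definite. Then every solution of the Calabi system is a saddle of \(\M\): the Hessian of \(\M\) is positive definite on one infinite-dimensional space of variations within the Aeppli class, and negative definite on another.
\end{Thm}

The unboundedness results come from explicit local perturbations, spread over \(X\) by a covering and then iterated. For Theorem \ref{main}(1), the covering and iteration argument is the one used by Mayther \cite{May} for the Hitchin functionals. For Theorem \ref{dense}, the perturbations are rapid oscillations of \(h\), added one at a time as in Nash's \(C^1\) embedding theorem \cite{Nas}. The closest related result known to the author is that of Pingali and Takhtajan \cite{PT}, who realise \(\del\db\)-exact forms as differences of Chern character forms of trivial bundles of large rank; here the bundle is fixed and may have rank one. Theorem \ref{main}(3) combines the coercivity of Donaldson's functional \cite{Don,Sim} with an auxiliary Monge--Amp\`ere equation, used by duality in the manner of Serre \cite{Ser}. For trivial \(G\), a volume bound on Aeppli classes of Hermitian-symplectic threefolds is due to Dinew and Popovici \cite{DP}. Theorem \ref{positive}(2) extends Egidi's criterion for pluriclosed metrics \cite{Egi}, and uses the duality method of Harvey and Lawson \cite{HL}. The uniqueness of solutions, which is also expected in \cite{GRST}, is not addressed here.

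\section{Preliminaries}

\subsection{Reductions and Aeppli classes}

Extend the pairing complex bilinearly to the Lie algebra of \(G\). It is convenient to embed \(G\) in some \(\mathrm{GL}(r,\C)\) with \(K \subset \mathrm{U}(r)\), so that a reduction \(h\) is a Hermitian metric on the associated vector bundle. Then \(h\) splits the adjoint bundle as \(\fk_h \oplus i\fk_h\), and every reduction is uniquely of the form \(he^s\) with \(s \in \Gamma(i\fk_h)\). Write \(\nabla_h = \del_h + \db\) for the Chern connection of \(h\).

Let \(\E = \{\del\bar\zeta + \db\zeta \mid \zeta \in \Omega^{1,0}(X)\}\). Note that \(\E\) contains \(i\del\db\varphi\) for every real function \(\varphi\), and that \(dd^c\) vanishes on \(\E\). Given a path \(h_t\) of reductions, set:
\[
R(h_1,h_0) = \int_0^1 \la h_t^{-1}\dot h_t,\, iF_{h_t}\ra\,dt.
\]
Since \(\dot F_{h_t} = \db\del_{h_t}(h_t^{-1}\dot h_t)\), this real \((1,1)\)-form satisfies:
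\begin{equation}\label{ddcR}
dd^cR(h_1,h_0) = \la F_{h_1}\w F_{h_1}\ra - \la F_{h_0}\w F_{h_0}\ra.
\end{equation}
By the theory of Bott--Chern and Donaldson \cite{BC,Don} (see also \cite[\S3]{GRST}), \(R(h_1,h_0)\) is independent of the path modulo \(\E\). Consequently \(R(h_2,h_0) \equiv R(h_2,h_1) + R(h_1,h_0)\), where \(\equiv\) denotes equality modulo \(\E\).

\begin{Defn}\label{Aeppli}
Two pairs \((\tau_0,h_0)\) and \((\tau_1,h_1)\) are \emph{Aeppli equivalent} if \(\tau_1 - \tau_0 + R(h_1,h_0) \in \E\). By \eqref{ddcR}, if one of them solves \eqref{BI} then so does the other. An \emph{Aeppli class} is an equivalence class of solutions of \eqref{BI}.
\end{Defn}

In \cite{GRST} these classes are attached to the holomorphic Courant algebroid which a solution determines. That algebroid is not needed below.

\subsection{The Bott--Chern form along a geodesic}

For a reduction \(h\) and \(s \in \Gamma(i\fk_h)\), define:
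\[
q_t = i\la e^{-t\ad s}\del_h s \w \db s\ra \qquad\text{and}\qquad S(s) = \int_0^1 (1-t)\,q_t\,dt.
\]
The following formula is the pointwise version of the usual expression for Donaldson's functional; cf.\ \cite[\S5]{Sim}.

\begin{Prop}\label{geodesic}
The form \(S(s)\) is real and \(R(he^s,h) \equiv \la s,iF_h\ra + S(s)\). Hence the pairs which are Aeppli equivalent to \((\tau,h)\) are precisely:
\begin{equation}\label{param}
\left(\tau + \gamma - \la s,iF_h\ra - S(s),\ he^s\right), \qquad \gamma \in \E,\ \ s \in \Gamma(i\fk_h).
\end{equation}
\end{Prop}

\begin{proof}
Take \(h_t = he^{ts}\). Then \(h_t^{-1}\dot h_t = s\) and \(\del_{h_t}s = e^{-t\ad s}\del_h s\). Since \(\la s,\del_{h_t}s\ra = \frac12\del\la s,s\ra\):
\[
\frac{d}{dt}\la s,iF_{h_t}\ra = i\la s,\db\del_{h_t}s\ra = \frac{i}{2}\db\del\la s,s\ra + q_t.
\]
Thus \(q_t\) is real. Now apply the identity \(\int_0^1 g\,dt = g(0) + \int_0^1(1-t)\dot g\,dt\) to \(g(t) = \la s,iF_{h_t}\ra\).
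\end{proof}

When the pairing is negative definite on \(\fk\), it is positive definite on \(i\fk\). It then induces a Hermitian inner product \((a,b) = \la a,b^*\ra\) on the adjoint bundle, where \(*\) is the conjugation fixing \(i\fk_h\). Write \(|\cdot|\) for the corresponding norm.

\begin{Lem}\label{Sbounds}
Suppose that the pairing is negative definite, and let \(\rho = (1+|s|^2)^{1/2}\). There is a constant \(C\), depending only on \(\fk\) and the pairing, such that:
\begin{enumerate}
\item \(S(s) \ge C^{-1}\rho^{-1}\, i\la\del_h s\w\db s\ra \ge 0\);
\item \(d\rho \w d^c\rho \le 4S(s)\);
\item \(S(ts) \le tS(s)\) for \(t \in [0,1]\).
\end{enumerate}
\end{Lem}

\begin{proof}
The operator \(\ad s\) is self-adjoint and \(\db s = (\del_h s)^*\), so \(q_t \ge 0\). Let \(v\) be a \((1,0)\)-vector and put \(a = (\del_h s)(v)\). Then:
\[
-iS(s)(v,\bar v) = (\Psi(\ad s)a,a), \qquad\text{where}\quad \Psi(x) = \int_0^1(1-t)e^{-tx}\,dt = \frac{e^{-x}+x-1}{x^2}.
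\]
One has \(\Psi(x) \ge \frac12\) for \(x \le 0\). For \(x \ge 0\) one has \(\Psi(x) \ge 1/(2+x)\), because \((2+x)e^{-x} + x - 2\) vanishes at \(0\) and is non-decreasing. This gives (1).

Let \(a_0\) be the orthogonal projection of \(a\) to \(\ker\ad s\). Since \(s \in \ker\ad s\) and \(\Psi(0) = \frac12\):
\[
|\del\rho(v)|^2 = \rho^{-2}|(a,s)|^2 \le |a_0|^2 \le 2(\Psi(\ad s)a,a).
\]
As \(d\rho\w d^c\rho = 2i\del\rho\w\db\rho\), this gives (2). Finally, \(S(ts) = \int_0^t(t-r)q_r\,dr\) is a convex function of \(t\) which vanishes at \(0\). This gives (3).
\end{proof}

\section{Local perturbations within an Aeppli class}

Two kinds of perturbation are needed. The first changes \(h\) very little but changes \(\tau\) by a definite amount, with a sign determined by the pairing. If \(U\) is a coordinate ball and \(\xi \in \fk\), then a trivialisation over \(U\) of the \(K\)-bundle defined by \(h\) turns \(\xi\) into a section of \(\fk_h|_U\). This section is also denoted \(\xi\), and \(\la\xi,\xi\ra\) is constant.

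\begin{Lem}\label{wave}
Let \((\tau,h)\) solve \eqref{BI}, and suppose that \(\la\xi,\xi\ra = \varepsilon \in \{\pm1\}\) for some \(\xi \in \fk\). Let \(U\) be a coordinate ball, let \(z\) be a holomorphic function on \(U\) and let \(\chi \in C^\infty_c(U,\R)\). Then there are pairs \((\tau_N,h_N)\), Aeppli equivalent to \((\tau,h)\) and equal to it outside \(\supp\chi\), such that:
\[
h_N \to h \qquad\text{and}\qquad \tau_N \to \tau + \varepsilon\chi^2\, i\,dz\w d\bar z
\]
uniformly as \(N \to \infty\).
\end{Lem}

\begin{proof}
Let \(x = \operatorname{Re}z\), so that \(i\del x\w\db x = \frac14 i\,dz\w d\bar z\). Define:
\[
s = \frac{4\chi\sin(Nx)}{N}\,i\xi \qquad\text{and}\qquad \gamma = \varepsilon\, i\del\db\left(\frac{\chi^2\cos(2Nx)}{N^2}\right) \in \E,
\]
and let \((\tau_N,h_N)\) be the pair \eqref{param}. All the following error terms are uniform on \(X\). One has \(s = O(N^{-1})\), so \(h_N \to h\), \(\la s,iF_h\ra = O(N^{-1})\) and \(e^{-t\ad s} = 1 + O(N^{-1})\). Moreover:
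\[
\del_h s = 4\chi\cos(Nx)\,\del x\otimes i\xi + O(N^{-1}),
\]
and likewise for \(\db s\). Since \(\la i\xi,i\xi\ra = -\varepsilon\), it follows that:
\[
-S(s) = 8\varepsilon\chi^2\cos^2(Nx)\,i\del x\w\db x + O(N^{-1}) = \varepsilon\chi^2\big(1+\cos(2Nx)\big)\,i\,dz\w d\bar z + O(N^{-1}).
\]
On the other hand, \(\gamma = -\varepsilon\chi^2\cos(2Nx)\,i\,dz\w d\bar z + O(N^{-1})\). The oscillating terms cancel in \(\gamma - S(s)\), and the lemma follows.
\end{proof}

The second perturbation fixes \(h\) and lowers the dilaton functional by a universal factor. For \(B \subset X\), write \(\M_B(\om) = \int_B e^{f_\om}\mu\).

\begin{Lem}\label{dent}
There is a constant \(\delta \in (0,1)\), depending only on \(n\), with the following property. Let \(\om\) be a Hermitian form and let \(p \in X\). Then every sufficiently small geodesic ball \(B\) of \(\om\) centred at \(p\) carries a function \(\varphi \in C^\infty_c(B,\R)\) with:
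\[
\om + dd^c\varphi > 0 \qquad\text{and}\qquad \M_B(\om+dd^c\varphi) \le (1-\delta)\M_B(\om).
\]
\end{Lem}

\begin{proof}
Let \(\om_0\) be the Euclidean form on \(\C^n\). Choose a non-zero function \(\varphi_0\), supported in the ball of radius \(\frac12\), with \(\om_0 + dd^c\varphi_0 > 0\). By Stokes' Theorem, \(D = (\om_0+dd^c\varphi_0)^n/\om_0^n\) has mean \(1\) on the unit ball. It is not constant: otherwise the arithmetic--geometric mean inequality would make \(\varphi_0\) subharmonic, and hence zero. Therefore the mean of \(D^{1/2}\) on the unit ball equals \(1 - 2\delta\) for some \(\delta > 0\).

Choose holomorphic coordinates centred at \(p\) in which \(\om|_p = \om_0\), let \(B\) have radius \(r\), and put \(\varphi(z) = r^2\varphi_0(z/r)\). Rescale the coordinates by \(1/r\) and let \(r \to 0\). Then \(r^{-2}\om\) converges uniformly to \(\om_0\), the form \(r^{-2n}\mu\) converges uniformly to a constant volume form, and \(B\) converges to the unit ball. Hence, for small \(r\), \(\varphi\) is supported in \(B\) and \(\om + dd^c\varphi > 0\). Moreover \(\M_B(\om+dd^c\varphi)/\M_B(\om) \to 1-2\delta\).
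\end{proof}

\section{The unboundedness above and below of \(\M\)}

This section passes from the local perturbations above to Theorem \ref{dense} and to parts (1) and (2) of Theorem \ref{main}. Norms of forms are measured by a fixed background metric.

\begin{proof}[Proof of Theorem \ref{dense}]
Consider cases (1) and (2) together. Take \(\varepsilon = 1\) in case (1) and \(\varepsilon = -1\) in case (2). Then \(\Theta = \varepsilon(\eta-\tau)\) is semi-positive, and there is \(\xi \in \fk\) with \(\la\xi,\xi\ra = \varepsilon\).

Let \(\kappa > 0\). Near any point \(p\) there are holomorphic coordinates in which \(\Theta|_p = \sum_{k \le r} i\,dz^k\w d\bar z^k\), where \(r\) is the rank of \(\Theta|_p\). On a small coordinate ball about \(p\), the form \(\Theta\) differs from this sum by less than \(\kappa\). Cover \(X\) by finitely many such balls and choose a subordinate partition of unity consisting of squares of smooth functions. This yields coordinate balls \(U_1,\dots,U_m\) (with repetitions), holomorphic functions \(z_j\) on \(U_j\) and functions \(\chi_j \in C^\infty_c(U_j,\R)\) such that:
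\[
\Big\|\Theta - \sum_{j=1}^m\chi_j^2\, i\,dz_j\w d\bar z_j\Big\|_{C^0} < \kappa.
\]
Starting from \((\tau,h)\), apply Lemma \ref{wave} to \((U_j,z_j,\chi_j)\) for \(j = 1,\dots,m\) in turn. At each step, take \(N\) so large that the errors in the form and in the reduction are both less than \(\kappa/m\). This is possible because \(N\) is chosen after the pair produced by the preceding step has been fixed. The final pair \((\tau',h')\) is Aeppli equivalent to \((\tau,h)\). It satisfies \(\|\tau' - \eta\|_{C^0} < 2\kappa\), and \(h'\) is within \(\kappa\) of \(h\).

In case (3), choose a form \(\eta_1\) with \(\eta_1 > \tau\) and \(\eta_1 > \eta\). By case (1), there is an equivalent pair \((\tau_1,h_1)\) with \(\tau_1 > \eta\) and with \(h_1\) as close to \(h\) as desired. Now apply case (2) to \((\tau_1,h_1)\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The pairing is non-degenerate and not negative definite, so it takes a positive value. Let \((\om,h) \in \sigma_+\) and \(\lambda > 1\). By Theorem \ref{dense}(1), there is \((\om',h') \in \sigma\) with \(\om'\) so close to \(2\lambda\om\) that \(\om' > \lambda\om\). Then \(\M(\om',h') \ge \lambda^{n/2}\M(\om,h)\), and \(\lambda\) is arbitrary.
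\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The argument follows \cite[\S4]{May}. Let \((\om,h) \in \sigma_+\). The measure \(e^{f_\om}\mu\) is doubling for the distance function of \(\om\), and the balls of Lemma \ref{dent} exist at every point and at all small radii. By the Vitali Covering Theorem \cite[Thm.\ 1.6]{Hei}, there are finitely many disjoint such balls \(B_j\) with \(\sum_j\M_{B_j}(\om) \ge \frac12\M(\om,h)\). Let \(\varphi\) be the sum of the corresponding functions. Then \((\om+dd^c\varphi,h) \in \sigma_+\) and:
\[
\M(\om+dd^c\varphi,h) \le \left(1-\frac{\delta}{2}\right)\M(\om,h).
\]
The constant \(\delta\) does not depend on \(\om\), so repeating this step gives a sequence in \(\sigma_+\) along which \(\M \to 0\).
\end{proof}

\section{The boundedness above of \(\M\) for negative definite pairings}

This section proves Theorem \ref{main}(3). Throughout, the pairing is negative definite, \(\psi = \om_b^{n-1}\) is closed and \(F_0 = F_{h_0}\) satisfies \(F_0\w\psi = 0\). Fix \(\tau_0\) with \((\tau_0,h_0) \in \sigma\); such a form exists by \eqref{param}. The form \(S(s)\) is computed using \(h_0\). The letter \(C\) denotes constants which are independent of \((\om,h) \in \sigma_+\).

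The first step bounds the mass of \(\om\), and bounds \(h\) up to an automorphism of \(P\).

\begin{Lem}\label{mass}
For each \((\om,h) \in \sigma_+\), there are \(s \in \Gamma(i\fk_{h_0})\) and a real \((1,1)\)-form \(\gamma\) with \(dd^c\gamma = 0\) such that:
\begin{equation}\label{Theta}
\om + S(s) = \tau_0 - \la s,iF_0\ra + \gamma,
\end{equation}
and:
\begin{equation}\label{massbd}
\int_X(\om+S(s))\w\psi = \int_X\tau_0\w\psi, \qquad \|s\|_{L^1} \le C.
\end{equation}
\end{Lem}

\begin{proof}
Let \(\nabla = \nabla_{h_0}\). Let \(\fp\) be the finite-dimensional space of \(\nabla\)-parallel sections of \(i\fk_{h_0}\), and let \(\mathcal{A}\) be the group of \(\nabla\)-parallel automorphisms of \(P\). These automorphisms are holomorphic. By polar decomposition, the orbit of \(h_0\) under \(\mathcal{A}\) is \(\{h_0e^a \mid a \in \fp\}\).

The pairing makes \(G/K\) a symmetric space of non-positive curvature, with \(\dist(h_0,h_0e^a) = |a|\) pointwise. Consider the \(L^2(\mu)\) distance between reductions, which is \(\mathcal{A}\)-invariant. By the triangle inequality, the distance from \(h\) to \(h_0e^a\) is a proper function of \(a \in \fp\), so it attains a minimum. Hence there is \(g \in \mathcal{A}\) such that \(h_0\) is a closest point of the orbit to \(g^*h\). Write \(g^*h = h_0e^s\). For \(a \in \fp\), the derivative of \(\dist(g^*h,h_0e^{ta})^2\) at \(t = 0\) is \(-2\la s,a\ra\). Therefore \(s\) is \(L^2(\mu)\)-orthogonal to \(\fp\).

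Write \(g^*h_0 = h_0e^a\) with \(a \in \fp\), and note that \(S(a) = 0\). The form \(R\) is invariant under holomorphic automorphisms, so:
\[
\la s,iF_0\ra + S(s) \equiv R(g^*h,h_0) \equiv R(g^*h,g^*h_0) + R(g^*h_0,h_0) \equiv R(h,h_0) + \la a,iF_0\ra.
\]
Since \(\om + R(h,h_0) \equiv \tau_0\), equation \eqref{Theta} holds with \(\gamma \equiv \la a,iF_0\ra\). The form \(\la a,iF_0\ra\) is closed, so \(dd^c\gamma = 0\). Now wedge \eqref{Theta} with \(\psi\) and integrate. The terms containing \(F_0\) vanish pointwise, and elements of \(\E\) contribute nothing because \(d\psi = 0\). This gives the equality in \eqref{massbd}.

As \(\om > 0\), Lemma \ref{Sbounds}(1) now gives \(\int_X\rho^{-1}|\del_{h_0}s|^2\mu \le C\), where \(\rho = (1+|s|^2)^{1/2}\). Since \(\db s = (\del_{h_0}s)^*\), the Cauchy--Schwarz inequality yields:
\[
\|\nabla s\|_{L^1}^2 \le C\|\rho\|_{L^1} \le C(1+\|s\|_{L^1}).
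\]
On the other hand, sections orthogonal to \(\fp\) satisfy the Poincar\'e inequality \(\|s\|_{L^1} \le C\|\nabla s\|_{L^1}\), by the compactness of the embedding \(W^{1,1} \subset L^1\). Together, these two inequalities bound \(\|s\|_{L^1}\).
\end{proof}

The mass bound controls only the \(n\)-th root of the volume density of \(\om\), which is too weak when \(n \ge 3\). It is improved by pairing \(\om\) with Monge--Amp\`ere forms. Let \(B = \{|z| < 1\}\) be a ball which is relatively compact in a holomorphic chart, let \(B' = \{|z| < \frac12\}\) and let \(\beta = dd^c|z|^2\). The next lemma is an inequality of Chern--Levine--Nirenberg type.

\begin{Lem}\label{CLN}
Let \(\varphi\) be a smooth plurisubharmonic function on \(B\) with \(-L \le \varphi \le 0\). Then, for all \((\om,h) \in \sigma_+\):
\[
\int_{B'}\om\w(dd^c\varphi)^{n-1} \le C,
\]
where \(C\) depends on \(L\) but not otherwise on \(\varphi\).
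\end{Lem}

\begin{proof}
Put \(A = 4(L+1)\) and \(u = A(|z|^2-\frac12)\). Then \(u \le \varphi - 1\) on \(B'\), and \(u \ge \varphi+1\) where \(|z|^2 \ge \frac34\). Let \(\tilde\varphi\) be a regularised maximum of \(\varphi\) and \(u\) \cite[Ch.\ I, Lem.\ 5.18]{Dem}. It is smooth and plurisubharmonic, it lies between \(\max(\varphi,u)\) and \(\max(\varphi,u)+1\), and it equals \(\max(\varphi,u)\) wherever \(|\varphi-u| \ge 1\). Thus \(\tilde\varphi = \varphi\) on \(B'\), and \(v = \tilde\varphi - u\) has compact support in \(B\) and satisfies:
\[
0 \le v \le \frac{A}{2}+1, \qquad A\beta + dd^cv = dd^c\tilde\varphi \ge 0.
\]
For \(0 \le k \le n-1\), consider the closed positive forms \(T_k = (dd^c\tilde\varphi)^k\w\beta^{n-1-k}\). For \(k \ge 1\):
\begin{equation}\label{Tk}
T_k - AT_{k-1} = dd^c\left(v\,(dd^c\tilde\varphi)^{k-1}\w\beta^{n-1-k}\right).
\end{equation}
In particular, \(\int_B\beta\w T_k = A^k\int_B\beta^n\) by Stokes' Theorem.

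Let \(s\) and \(\gamma\) be as in Lemma \ref{mass}, let \(\rho = (1+|s|^2)^{1/2}\) and define:
\[
I_k = \int_B(\om+S(s))\w T_k, \qquad J_k = \int_B\rho\,\beta\w T_k.
\]
It suffices to bound \(I_{n-1}\), since \(S(s) \ge 0\). By \eqref{massbd}, \(I_0\) and \(J_0\) are bounded. Suppose inductively that \(I_{k-1}\) and \(J_{k-1}\) are bounded, where \(1 \le k \le n-1\). By \eqref{Tk}, integration by parts and the Cauchy--Schwarz inequality:
\begin{align*}
J_k - AJ_{k-1} &= \int_B\rho\,dd^cv\w T_{k-1} = -\int_B d\rho\w d^cv\w T_{k-1}\\
&\le \left(\int_B d\rho\w d^c\rho\w T_{k-1}\right)^{1/2}\left(\int_B dv\w d^cv\w T_{k-1}\right)^{1/2}.
\end{align*}
The first integral on the last line is at most \(4I_{k-1}\), by Lemma \ref{Sbounds}(2). The second equals:
\[
-\int_B v\,dd^cv\w T_{k-1} \le A\int_B v\,\beta\w T_{k-1} \le C.
\]
Hence \(J_k\) is bounded. Next, \(\int_B\gamma\w(T_k - AT_{k-1}) = 0\), by \eqref{Tk} and \(dd^c\gamma = 0\). Also \(-C\rho\beta \le \tau_0 - \la s,iF_0\ra \le C\rho\beta\) on \(B\). Thus \eqref{Theta} gives:
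\[
I_k - AI_{k-1} = \int_B\big(\tau_0 - \la s,iF_0\ra\big)\w(T_k - AT_{k-1}) \le C(J_k + AJ_{k-1}).
\]
Hence \(I_k\) is bounded, completing the induction.
\end{proof}

Two standard facts about the complex Monge--Amp\`ere equation are now required. Let \(H\) be a smooth positive function on \(\overline{B}\). By Caffarelli--Kohn--Nirenberg--Spruck \cite{CKNS}, there is a plurisubharmonic function \(\varphi \in C^\infty(\overline{B})\) with:
\begin{equation}\label{MA}
(dd^c\varphi)^n = H\beta^n, \qquad \varphi|_{\del B} = 0.
\end{equation}
By Ko\l odziej \cite{Kol}, for each \(p > 1\) there is a constant \(L = L(n,p)\) such that \(-L \le \varphi \le 0\) whenever \(\|H\|_{L^p(B)} \le 1\). Here and below, \(L^p\) norms on \(B\) use the measure \(\beta^n\).

\begin{proof}[Proof of Theorem \ref{main}(3)]
Fix \(q\) with \(n/2 < q < n\). Let \(r = q/(q-1)\) and \(p = r(n-1)/n\), so that \(p > 1\). Let \((\om,h) \in \sigma_+\) and write \(\om^n = D\beta^n\) on \(B\).

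Let \(E\) be any smooth positive function on \(\overline{B}\) with \(\|E\|_{L^r(B)} \le 1\). Then \(H = E^{n/(n-1)}\) satisfies \(\|H\|_{L^p(B)} \le 1\). Let \(\varphi\) solve \eqref{MA}. Diagonalising \(\om\) with respect to \(dd^c\varphi\) and applying the arithmetic--geometric mean inequality gives:
\[
\om\w(dd^c\varphi)^{n-1} \ge D^{1/n}H^{(n-1)/n}\beta^n = D^{1/n}E\,\beta^n.
\]
By Lemma \ref{CLN}, it follows that \(\int_{B'}D^{1/n}E\,\beta^n \le C\), with \(C\) independent of \(E\). Such functions \(E\) are dense in the non-negative part of the unit ball of \(L^r(B)\), so by duality \(\|D^{1/n}\|_{L^q(B')} \le C\). Since \(q/n > \frac12\), H\"older's inequality gives \(\int_{B'}D^{1/2}\beta^n \le C\), and hence \(\M_{B'}(\om) \le C\). Finitely many balls \(B'\) cover \(X\), so \(\M\) is bounded on \(\sigma_+\).

Finally, if \((\om_0,h_0)\) solves \eqref{Calabi}, then \(\om_b = e^{-f_{\om_0}/(n-1)}\om_0\) is balanced and \(F_{h_0}\w\om_b^{n-1} = 0\). The last assertion of the theorem therefore follows from parts (2) and (3).
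\end{proof}

\begin{Rk}
On a surface, a solution \((\om_0,h_0)\) is in fact a global maximum when the pairing is negative definite. Indeed, \(2e^{f_\om}e^{f_{\om_0}}\mu \le \om\w\om_0\) pointwise. Taking \(\tau_0 = \om_0\) and \(\psi = e^{-f_{\om_0}}\om_0\) in \eqref{massbd} gives:
\[
\M(\om,h) \le \frac12\int_X\om\w\psi \le \frac12\int_X\om_0\w\psi = \M(\om_0,h_0).
\]
For \(n \ge 3\), the argument above does not identify the supremum.
\end{Rk}

\section{Applications: positive solutions of the Bianchi identity, and the critical points of \(\M\)}

It remains to prove Theorems \ref{positive} and \ref{saddle}.

\begin{proof}[Proof of Theorem \ref{positive}]
For (1), let \((\tau,h)\) be any solution of \eqref{BI} and choose a positive definite form \(\eta \ge \tau\). By Theorem \ref{dense}(1), the Aeppli class of \((\tau,h)\) contains a pair whose form is uniformly close to \(\eta\), and hence positive definite.

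For (2), suppose first that \(\Sigma\) exists. A positive solution \((\om,h)\) would give the contradiction:
\[
0 < (dd^c\Sigma)(\om) = \Sigma(dd^c\om) = -\Sigma(\la F_h\w F_h\ra) \le 0.
\]
For the converse, let \(\mathcal{C}\) be the set of real \((1,1)\)-forms \(\eta\) such that \(\eta \le \tau\) for some solution \((\tau,h)\) of \eqref{BI}. This set is convex. Indeed, let \((\tau_0,h_0)\) and \((\tau_1,h_0e^s)\) be solutions and, for \(t \in [0,1]\), put:
\[
\tau_t = (1-t)\tau_0 + t\tau_1 + tS(s) - S(ts).
\]
By \eqref{ddcR} and Proposition \ref{geodesic}, \(dd^c\tau_1 = dd^c(\tau_0 - \la s,iF_{h_0}\ra - S(s))\). Hence:
\[
dd^c\tau_t = dd^c\big(\tau_0 - \la ts,iF_{h_0}\ra - S(ts)\big),
\]
so \((\tau_t,h_0e^{ts})\) is a solution. Moreover \(\tau_t \ge (1-t)\tau_0 + t\tau_1\) by Lemma \ref{Sbounds}(3). This proves convexity.

If there is no positive solution, then \(\mathcal{C}\) is disjoint from the open convex cone of Hermitian forms. By the Hahn--Banach Theorem, there is a non-zero positive current \(T\) of bidimension \((1,1)\) with \(T \le 0\) on \(\mathcal{C}\). The set \(\mathcal{C}\) is invariant under adding \(dd^c\)-closed forms, so \(T\) vanishes on such forms. The image of \(dd^c\) on \((1,1)\)-forms is closed, because \(H^{2,2}_{BC}(X,\R)\) is finite-dimensional. By the Open Mapping and Hahn--Banach Theorems, \(T = dd^c\Sigma\) for some real current \(\Sigma\). Every reduction \(h\) belongs to some solution \((\tau,h)\), and so \(\Sigma(\la F_h\w F_h\ra) = -T(\tau) \ge 0\).

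Finally, let \(P\) be trivial, with flat reduction \(h_0\), and suppose that \((\om,h_0e^s)\) is a positive solution. By \eqref{ddcR}, Proposition \ref{geodesic} and Lemma \ref{Sbounds}(1), the form \(\om' = \om + S(s)\) is positive definite and \(dd^c\)-closed. The Iwasawa manifold is a threefold with a holomorphic \(1\)-form \(\theta\) such that \(d\theta \ne 0\). There, \(d\theta\w d\bar\theta\) is a non-zero positive form and a constant multiple of \(dd^c(i\theta\w\bar\theta)\). Its wedge product with \(\om'\) would have integral both positive and zero, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{saddle}]
Let \((\om,h)\) solve the Calabi system, put \(\nu = e^{f_\om}\mu\), and parametrise its Aeppli class by \((\gamma,s)\) as in \eqref{param}. Given a real \((1,1)\)-form \(\alpha\), let \(\hat\alpha\) be the corresponding \(\om\)-self-adjoint endomorphism. For small \(\alpha\):
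\begin{equation}\label{Taylor}
e^{f_{\om+\alpha}}\mu = \left(1 + \tfrac12\tr\hat\alpha + \tfrac18(\tr\hat\alpha)^2 - \tfrac14\tr\hat\alpha^2 + O(|\alpha|^3)\right)\nu.
\end{equation}

Choose \(\xi \in \fk\) with \(\la\xi,\xi\ra = 1\) and regard it as a section of \(\fk_h\) near a point \(p\). Consider the direction \((0,s)\), where \(s = iu\xi\) and \(u\) is a real function supported near \(p\). Since \(\la\xi,\nabla_h\xi\ra = 0\):
\[
-S(ts) = \frac{t^2}{2}\left(i\del u\w\db u + u^2\,i\la\del_h\xi\w\db\xi\ra\right) + O(t^3).
\]
Also \(\la s,iF_h\ra\) is bounded pointwise by a fixed multiple of \(|u|\). Hence \eqref{Taylor} shows that the Hessian of \(\M\) in this direction is at least \(c\|du\|_{L^2}^2 - C\|u\|_{L^2}^2\), for constants \(c,C > 0\) independent of \(u\). By the Poincar\'e inequality, this is positive for all non-zero \(u\) supported in a sufficiently small ball about \(p\).

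Next, consider the direction \((\alpha,0)\), where \(\alpha = dd^c\varphi\) and \(\varphi\) is supported in a small coordinate ball about \(p\). By \eqref{Taylor}, the Hessian equals:
\[
\int_X\left(\tfrac14(\tr\hat\alpha)^2 - \tfrac12\tr\hat\alpha^2\right)\nu.
\]
If \(\om\) and \(\nu\) have constant coefficients, then \(\int(\tr\hat\alpha)^2\nu = \int\tr\hat\alpha^2\,\nu\) by integration by parts, and the Hessian equals \(-\frac14\|\hat\alpha\|_{L^2}^2\). In general, freezing the coefficients at \(p\) produces an error which is a small multiple of \(\|\hat\alpha\|_{L^2}^2\), provided that the ball is small. The Hessian is therefore negative for all non-zero \(\varphi\) supported in a sufficiently small ball.
\end{proof}

\begin{Cor}\label{nopath}
Suppose that the pairing is not negative definite, and let \((\om,h) \in \sigma_+\) solve the Calabi system. Then there is a non-empty \(C^0\)-open subset of \(\sigma_+\), containing points arbitrarily \(C^\infty\)-close to \((\om,h)\), none of whose points can be joined to \((\om,h)\) by a smooth path in \(\sigma_+\) along which \(\M\) is concave.
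\end{Cor}

\begin{proof}
Take the set on which \(\M > \M(\om,h)\). It is \(C^0\)-open, and it accumulates at \((\om,h)\) in the \(C^\infty\) topology by Theorem \ref{saddle}. Along any smooth path starting at \((\om,h)\), the initial derivative of \(\M\) is zero. If \(\M\) is concave along the path, then it is non-increasing, so the path never enters this set.
\end{proof}

\end{document}
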